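# Conway–Gordon theorems for Vassiliev invariants of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morishita and Nikkuni expressed the sum of $a_2$ over the Hamiltonian knots of a spatial complete graph through its 5-cycles and the linking numbers of its triangles. We extend this to every Vassiliev invariant. For order $m$, the Hamiltonian sum is given explicitly by the cycles of lengths $2m+1,\dots,3m-1$, the linking numbers among $m$ disjoint triangles, and a constant. The result is sharp in every order. We also prove that almost all Hamiltonian cycles of any spatial embedding of $K_n$ are knotted.

## 1. Introduction

Throughout, $f:K_n\to\mathbb R^3$ is a piecewise linear embedding. Write $\Gamma_k$ for the set of unoriented $k$-cycles of $K_n$, and $\Gamma_{3,3}$ for the set of unordered pairs of disjoint triangles. Invariants of cycles are evaluated on their images under $f$. The coefficients of the Conway polynomial are denoted by $a_j$.

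### Known results

Conway and Gordon [CG] proved that $\sum_{\Gamma_{3,3}}\operatorname{lk}$ is odd for $K_6$ and that $\sum_{\Gamma_7}a_2$ is odd for $K_7$. Nikkuni [N1] lifted both statements to integer identities. Morishita and Nikkuni [MN1, Theorem 1.3] proved, for all $n\ge6$,

$$
\sum_{\Gamma_n}a_2-(n-5)!\sum_{\Gamma_5}a_2=\frac{(n-5)!}{2}\Bigg(\sum_{\Gamma_{3,3}}\operatorname{lk}^2-\binom{n-1}{5}\Bigg).\tag{1}
$$

They later found the analogue for $\operatorname{lk}^2$ of two-component Hamiltonian links [MN2]; see also [N3]. Nikkuni [N2] determined all possible values of $\sum_{\Gamma_n}a_2$.

These results concern invariants of order at most two. Ohyama and Taniyama [OT] studied embedding-independent equations among Vassiliev invariants of the knots in a spatial graph, but I know of no extension of (1) to a higher order.

Every spatial $K_n$ with $n\ge8$ is known to have a proportion at least $1/840$ of its Hamiltonian cycles knotted [BBFHL, H]. For rectilinear embeddings, whose edges are straight, [MN1] shows that a proportion at least $(2/45+o(1))n^{-2}$ have $a_2>0$.

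### New results

Let $v$ be a rational Vassiliev invariant of oriented knots, of order at most $m$. Let $w$ be its symbol, the induced function on chord diagrams with $m$ chords. We use three kinds of data.

**Cycle sums.** Let $S_k=S_k(v,f)$ be the sum of $v$ over all *oriented* $k$-cycles. Their mean value is
$$A_k=\frac{k\,(n-k)!}{n!}\,S_k .$$

**A linking term.** Regard a perfect matching of $\{1,\dots,2m\}$ as a chord diagram by placing these points in order on a circle. Let $M$ be the set of perfect matchings containing none of the pairs $\{2i-1,2i\}$. Put
$$
L=L(v,f)=\frac1{m!}\sum_{(T_1,\dots,T_m)}\ \sum_{\mu\in M}w(\mu)\prod_{\{a,b\}\in\mu}\operatorname{lk}\big(T_{\lceil a/2\rceil},T_{\lceil b/2\rceil}\big).
$$
The outer sum is over ordered $m$-tuples of disjoint unoriented triangles. Each triangle occurs twice in each product, so it may be oriented arbitrarily.

**A constant.** Write $v=W\circ Z$, where $Z$ is the Kontsevich integral, normalized as in Section 2. Let $\kappa(v)$ be the value of $W$ on the diagram with no chords.

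**Theorem A.** *Let $m\ge2$ and $n\ge3m$. For every $v$ of order at most $m$ and every spatial embedding $f$ of $K_n$, the following hold.*

*(i) There is a polynomial $P(x)$ of degree at most $m$ such that $A_k=P(k)$ for $2m+1\le k\le n$. Its constant term is $\kappa(v)$, and its coefficient of $x^m$ is $(n-3m)!\,L/n!$.*

*(ii) We have*
$$
\frac{S_n}{(n-2m-1)!}+\sum_{k=2m+1}^{3m-1}\frac{(-1)^{3m-k}}{(k-2m-1)!}\binom{n-k-1}{3m-k-1}S_k
=L+(-1)^{m-1}(2m)!\,\kappa(v)\binom{n-1}{3m-1}.\tag{2}
$$

For $v=a_2$, formula (2) is exactly (1). For the next case, let $v_3$ be the order-three invariant that changes sign under mirror image and equals $1$ on the right-handed trefoil. For $n\ge9$, formula (2) becomes

$$
\frac{1}{(n-7)!}\sum_{\Gamma_n}v_3=\sum_{\Gamma_8}v_3-(n-8)\sum_{\Gamma_7}v_3+\frac52\sum_{\{T,T',T''\}}\operatorname{lk}(T,T')\operatorname{lk}(T',T'')\operatorname{lk}(T'',T).\tag{3}
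$$

The last sum is over unordered triples of disjoint triangles.

Multiplying (2) by $m!$ gives a Conway–Gordon congruence in every order: if $v$ is integer-valued, then $m!\,S_n$ modulo $(n-2m-1)!$ is independent of $f$. Section 4 contains a version of (i) for links, which also yields the identity of [MN2].

**Theorem B (sharpness).** *In Theorem A, suppose that $w$ is nonnegative and not identically zero. Such a $v$ exists for every $m\ge2$. Then the functions*
$$1,\ S_{2m},\ \dots,\ S_{3m-1},\ L$$
*of $f$ form a basis of the span of $1,L,S_{2m},\dots,S_n$. In particular, the coefficients in (2) are uniquely determined, and the range in (i) cannot be extended to $k=2m$. Moreover, $S_n$ is not a sum of invariants of restrictions of $f$ to subgraphs with fewer than $3m$ vertices.*

**Theorem C (counting knots).** *There is an absolute constant $C$ such that the following hold for $n\ge7$.*

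*(i) For every spatial embedding of $K_n$ and every integer $t$, the proportion of Hamiltonian cycles with $a_2=t$ is at most $n^{-1/2}\exp(C(\log\log n)^2)$. In particular, the proportion that are knotted tends to $1$, uniformly in the embedding.*

*(ii) For every rectilinear embedding of $K_n$, the proportion of Hamiltonian cycles with $a_2>0$ is at least $3/35-C/n$.*

The closing problem of [MN1] asks for the minimum number of nontrivial Hamiltonian knots in a rectilinear $K_n$, and of those with $a_2>0$. Theorem C determines the first asymptotically and the second up to a constant factor.

### Sources of ideas

Applying the Kontsevich integral to graphs goes back to Murakami and Ohtsuki [MO]. Polynomial moments of finite type invariants were found in a different random model by Even-Zohar, Hass, Linial and Nowik [EHLN1]. Cancellation by reversing an isolated edge is familiar from computations of mean squared linking numbers; see [FK]. The use of local switches with a Littlewood–Offord inequality follows [EHLN2].

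## 2. A local expansion

### The Kontsevich integral

We use the rational Kontsevich integral $Z$ of oriented parenthesized tangles. Its values are series of chord diagrams modulo the four-term and one-term relations. The one-term relation kills a diagram containing a chord with adjacent ends. The following facts are standard; see [LM], [O, Chapter 6] and [CDM, Chapters 8–10].

**(Z1)** $Z$ respects stacking and juxtaposition. A crossing of sign $\varepsilon$ contributes the exponential of $\varepsilon/2$ times a chord joining its two strands. A change of parentheses contributes an associator $\Phi(\alpha,\beta)^{\pm1}$, where $\alpha,\beta$ are signed sums of chords and $\Phi=1$ on commuting variables. A cup or cap contributes $\nu^{1/2}$, where
$$\nu=Z(\text{unknot})=1-\tfrac1{24}X+\cdots$$
and $X$ is the diagram with two crossing chords.

**(Z2)** Deleting a component kills the diagrams with a chord end on that component and keeps the others. Reversing a component multiplies the coefficient of a diagram by $(-1)^d$, where $d$ is its number of chord ends on that component.

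**(Z3)** Inserting $\nu^{1/2}$ into a component does not depend on the place of insertion, and commutes with reversing the component.

**(Z4)** Every rational invariant $v$ of order at most $m$, of oriented knots or ordered oriented links, equals $W\circ Z$ for a unique linear functional $W$ vanishing in degrees above $m$. In degree $m$, $W$ is the symbol of $v$.

### One series for all cycles

Isotope $f(K_n)$ so that the vertices lie on a horizontal line and the edges leave each vertex upwards in a small planar fan. Arrange that the rest of the graph is a tangle $\tau$ above these fans. It has one arc for each edge. Parenthesize the endpoints of $\tau$ so that the endpoints of each fan form a bracket.

Fix reference orientations of the edges. Insert $\nu^{1/2}$ into every arc of $Z(\tau)$, and choose a representative $\sum_D z_DD$ of the resulting series. When other orientations are used, the *signed coefficient* of $D$ means $z_D$ multiplied by the signs in (Z2).

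Let $e_1,\dots,e_s$ be oriented edges with distinct underlying edges, and let $d_1,\dots,d_s\ge0$. Define
$$
\phi(e_1^{d_1}\cdots e_s^{d_s})=\sum_D \pm z_D\,W\big(D[e_1,\dots,e_s]\big).
$$
Here $D$ ranges over diagrams with exactly $d_i$ chord ends on $e_i$ and none elsewhere, and $\pm z_D$ is its signed coefficient. The diagram $D[e_1,\dots,e_s]$ is obtained by joining the oriented arcs abstractly into a circle, in the order given. The edges need not form a cycle of $K_n$.

The following properties are immediate from the definition.

- Letters with exponent $0$ can be omitted, and the empty word has value $\kappa(v)$.
- The value of $\phi$ is invariant under cyclic rotation of the letters.
- The value is $0$ if $\sum d_i>2m$.
- If $d_i=1$, reversing $e_i$ changes the sign of $\phi$. Indeed, the circular diagram is unchanged and its signed coefficient is negated.

**Lemma 1.** *If an oriented cycle $\gamma$ has consecutive edges $e_1,\dots,e_k$, then*
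$$
v(f(\gamma))=\sum_{d_1+\dots+d_k\le2m}\phi(e_1^{d_1}\cdots e_k^{d_k}).\tag{4}
$$

*Proof.* Delete from $\tau$ the arcs not in $\gamma$, and orient the others along $\gamma$. At each vertex of $\gamma$ two endpoints remain, and they are bracketed together. Closing these pairs by $k$ cups gives $f(\gamma)$.

By (Z1), the cups contribute $k$ copies of $\nu^{1/2}$. By (Z3), we may move one copy onto each of the $k$ edges. Thus, by (Z2), $Z(f(\gamma))$ is the sum of $\pm z_D\,D[e_1,\dots,e_k]$ over the diagrams supported on $\gamma$. Apply $W$. ∎

Fix a diagram of $\tau$. For different edges $e,e'$, each with an orientation, let $\ell(e,e')$ be half the sum of the signs of their mutual crossings. Put $\ell(e,e)=0$, and extend $\ell$ to a symmetric bilinear form on 1-chains. On 1-cycles with disjoint supports, $\ell$ is the linking number.

**Lemma 2.** *Orient the edges arbitrarily. Choose integers $r_{ee'}\ge0$ for the unordered pairs of different edges. Consider the diagrams with exactly $r_{ee'}$ chords between $e$ and $e'$ for each pair, and no other chords. The sum of their signed coefficients is*
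$$\prod_{\{e,e'\}}\frac{\ell(e,e')^{r_{ee'}}}{r_{ee'}!}.$$

*Proof.* Send a diagram to a product of commuting variables, with one factor $t_{ee'}=t_{e'e}$ for each chord between $e$ and $e'$, and set $t_{ee}=0$. This map kills the four-term and one-term relations. It is multiplicative over the elementary pieces of $\tau$.

It sends associators and $\nu^{1/2}$ to $1$. It sends a crossing of sign $\varepsilon$ between $e$ and $e'$ to $\exp(\varepsilon t_{ee'}/2)$. Our series therefore maps to $\exp\big(\sum_{\{e,e'\}}\ell(e,e')t_{ee'}\big)$. Compare coefficients. ∎

## 3. Proof of Theorem A

### Step 1: polynomiality and the constant term

Let $2m+1\le k\le n$. Choose a uniformly random sequence $(x_i)_{i\in\mathbb Z/k}$ of distinct vertices, and put $e_i=x_ix_{i+1}$. Then $A_k$ is the expectation of (4). The vector $d=0$ contributes $\kappa(v)$.

Every other vector $d$ in (4) has a zero entry, since $k>2m$. Its positive entries therefore split into maximal cyclic intervals, which we call *runs*. The edges of the runs form vertex-disjoint oriented paths. These are uniformly distributed among all tuples of disjoint oriented paths with the given lengths.

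Suppose that a run consists of the single entry $1$. Exchanging the two vertices of its edge preserves the distribution and leaves the other runs unchanged. It negates $\phi$, so this $d$ contributes zero.

We may therefore assume that every run has sum at least $2$. Mark one run and list the runs cyclically, starting there. This gives a list $\mathbf b=(b_1,\dots,b_c)$ of sequences of positive integers, each of sum at least $2$, with total sum at most $2m$. Call such a nonempty list *admissible*, and let $s$ be its total number of entries. Then
$$c\le m,\qquad s\le2m,\qquad s+c\le3m\le n.$$

Choose disjoint oriented paths $p_1,\dots,p_c$ uniformly at random, where $p_i$ has one edge for each entry of $b_i$. Let $E(\mathbf b)$ be the expected value of $\phi$ on their edges, taken in order with exponents $\mathbf b$. This number does not depend on $k$.

Exactly $k\binom{k-s-1}{c-1}$ vectors with a marked run give the list $\mathbf b$. To see this, choose where the marked run starts, and then divide the $k-s$ zeros into $c$ nonempty gaps. Each vector has $c$ markings. Hence $A_k=P(k)$, where
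$$
P(x)=\kappa(v)+\sum_{\mathbf b\text{ admissible}}\frac xc\binom{x-s-1}{c-1}E(\mathbf b).\tag{5}
$$
The binomial polynomial gives the correct count even when that count is zero, because $k-s-1\ge0$. Formula (5) shows that $\deg P\le m$ and $P(0)=\kappa(v)$.

### Step 2: the leading coefficient

If $c=m$, every $b_i$ is $(2)$ or $(1,1)$. The coefficient of $x^m$ is therefore
$$
\lambda=\frac1{m!}\sum_{\mathbf b\in\{(2),(1,1)\}^m}E(\mathbf b).\tag{6}
$$

Let $G\cong(\mathbb Z/2)^m$ be generated by the transpositions $(2i-1\ \ 2i)$. It acts on $M$. Put $\bar w(\mu)=2^{-m}\sum_{g\in G}w(g\mu)$, and define a multilinear form on 1-chains by
$$
B(u_1,\dots,u_{2m})=\sum_{\mu\in M}\bar w(\mu)\prod_{\{a,b\}\in\mu}\ell(u_a,u_b).
$$
It is symmetric in $u_{2i-1}$ and $u_{2i}$ for each $i$.

Fix $\mathbf b$ in (6), and let $j$ be the number of indices with $b_i=(2)$. Given paths $p_1,\dots,p_m$, let $u_{2i-1},u_{2i}$ be the consecutive edges of $p_i$, with the single edge repeated if $b_i=(2)$. We claim that
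$$
E(\mathbf b)=2^{-j}\,\mathbb E\,B(u_1,\dots,u_{2m}).\tag{7}
$$

Fix the paths, and number the $2m$ chord ends in order along them. The diagrams occurring in $\phi$ then correspond to perfect matchings $\mu$. Write $z_\mu$ for their signed coefficients. A matching outside $M$ has a chord with adjacent ends, so
$$\phi=\sum_{\mu\in M}z_\mu w(\mu).$$
Reversing $p_i$ exchanges the positions $2i-1$ and $2i$, and introduces the sign $(-1)^2=1$. The average of $\phi$ over all $2^m$ reversals is thus $\sum_{\mu\in M}z_\mu\bar w(\mu)$.

Let $H\le G$ be the subgroup of order $2^j$ generated by the transpositions with $b_i=(2)$. Two matchings in $M$ have the same chord multiplicities $r_{ee'}$ exactly when they lie in the same $H$-orbit. The stabilizer of such a matching consists of the permutations of chords joining the same two edges, so it has order $\prod r_{ee'}!$. For each orbit $\mathcal O$, Lemma 2 now gives
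$$
\sum_{\mu\in\mathcal O}z_\mu=\frac{|\mathcal O|}{2^j}\prod_{\{e,e'\}}\ell(e,e')^{r_{ee'}}
=2^{-j}\sum_{\mu\in\mathcal O}\ \prod_{\{a,b\}\in\mu}\ell(u_a,u_b).
$$
Since $\bar w$ is constant on orbits, the average of $\phi$ over reversals equals $2^{-j}B(u_1,\dots,u_{2m})$. Reversals preserve the distribution of the paths, so (7) follows.

Now let $(T_1,\dots,T_m)$ be a uniformly random tuple of disjoint oriented triangles. Expand $B(T_1,T_1,\dots,T_m,T_m)$, writing each triangle as the sum of its edges.

Of the nine ordered pairs of edges of $T_i$, three repeat an edge. The other six are oriented two-edge paths, up to exchanging the two entries. For each choice of pairs, the resulting tuple of disjoint paths is uniform. By the symmetry of $B$ and (7),
$$
\mathbb E\,B(T_1,T_1,\dots,T_m,T_m)=\sum_{\mathbf b}3^j6^{m-j}\,2^jE(\mathbf b)=6^m\,m!\,\lambda.
$$
For these arguments the products defining $B$ are $G$-invariant, so we may replace $\bar w$ by $w$. Thus
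$$
\lambda=\frac1{6^m\,m!}\ \mathbb E\sum_{\mu\in M}w(\mu)\prod_{\{a,b\}\in\mu}\operatorname{lk}\big(T_{\lceil a/2\rceil},T_{\lceil b/2\rceil}\big).\tag{8}
$$
There are $n!/(6^m(n-3m)!)$ ordered $m$-tuples of disjoint unoriented triangles. Hence $\lambda=(n-3m)!\,L/n!$, which proves (i).

### Step 3: interpolation

Put $q(x)=n!\,P(x)/x$. Then $q(k)=(n-k)!\,S_k$ for $2m+1\le k\le n$. Also, $q(x)-n!\,\kappa(v)/x$ is a polynomial of degree at most $m-1$, with coefficient $(n-3m)!\,L$ at $x^{m-1}$.

Take the divided difference at the $m$ nodes $J=\{2m+1,\dots,3m-1\}\cup\{n\}$. The divided difference of $1/x$ is $(-1)^{m-1}/\prod_{k\in J}k$. Therefore
$$
\sum_{k\in J}\frac{(n-k)!\,S_k}{\prod_{i\in J\setminus\{k\}}(k-i)}=(n-3m)!\,L+(-1)^{m-1}\kappa(v)\frac{(n-1)!\,(2m)!}{(3m-1)!}.
$$
For $k=n$, the denominator on the left is $(n-2m-1)!/(n-3m)!$. For $k<3m$, it is
$$(-1)^{3m-k}(k-2m-1)!\,(3m-k-1)!\,(n-k).$$
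Dividing by $(n-3m)!$ gives (2). ∎

## 4. Special cases and links

**Order two.** The symbol of $a_2$ is $1$ on $X$ and $0$ on the uncrossed diagram. Since $M=\{13|24,\ 14|23\}$, we get $L=\sum_{\Gamma_{3,3}}\operatorname{lk}^2$. Evaluating $a_2=W\circ Z$ on the unknot gives $\kappa(a_2)=1/24$. Finally, $S_k=2\sum_{\Gamma_k}a_2$, so (2) becomes (1). The constant in the Conway–Gordon theorems thus comes from the coefficient $-1/24$ in the Kontsevich integral of the unknot.

**Order three.** The invariant $v_3$ does not depend on orientation. Its symbol is $2$ on the diagram with three crossing pairs of chords, $1$ on the diagram with exactly two, and $0$ otherwise [CDM, Chapter 3].

Among the eight elements of $M$, the matching $14|25|36$ has weight $2$. The matchings $13|25|46$, $14|26|35$ and $15|24|36$ have weight $1$, and the other four have weight $0$. All eight give the same product of linking numbers. So $L$ is $5$ times the last sum in (3).

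Mirroring $f$ negates every $S_k$ and $L$, so (2) forces $\kappa(v_3)=0$. This proves (3).

**All Conway coefficients.** Put $z=2\sinh(h/2)$. By [BG], the Conway weight system applied to $Z(K)$ gives $(h/z)\nabla_K(z)$. Hence
$$
\sum_{j\ge0}\kappa(a_j)z^j=\frac{z}{2\operatorname{arsinh}(z/2)}=1+\frac{z^2}{24}-\frac{17z^4}{5760}+\cdots.
$$
For example, the constant term on the right of (2) for $a_4$ is $119\binom{n-1}{11}$.

**Proposition 3.** *Let $v$ be an invariant of order at most $m$ of ordered oriented $r$-component links. For $k_i\ge2m+1$ and $\sum k_i\le n$, its mean over tuples of disjoint oriented cycles of lengths $k_1,\dots,k_r$ is a polynomial in $k_1,\dots,k_r$ of total degree at most $m$.*

*Proof.* Define $\phi$ on $r$-tuples of words by closing each word into its own circle. The proof of Lemma 1 applies, because each component has as many vertices as edges.

As in Step 1, a run $(1)$ contributes zero. The remaining expectations depend only on the $r$ lists of runs. Lists whose paths do not fit in $K_n$ never occur and are omitted.

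Suppose component $i$ has $c_i$ runs with $s_i$ entries in all. Its counting factor is $1$ if $c_i=0$, and otherwise
$$\frac{k_i}{c_i}\binom{k_i-s_i-1}{c_i-1}.$$
The product of these factors has degree $\sum c_i\le m$. ∎

For $v=\operatorname{lk}^2$, the argument of Lemma 2 shows that $W$ is supported on the diagram with two chords, both joining the two circles. Each component then carries exactly two chord ends, so the proof works for all $k_i\ge3$, with $c_1=c_2=1$. The mean of $\operatorname{lk}^2$ is therefore proportional to $k_1k_2$. This is the identity of [MN2].

## 5. Proof of Theorem B

The symbol of a product is the sum, over divisions of the chords between the factors, of the products of their symbols [CDM, Section 3.2]. Thus the invariants $a_2^p$ and $a_2^pv_3$ supply nonnegative, nonzero symbols in every order $m\ge2$.

Choose a matching $\mu$ with $w(\mu)>0$. By the one-term relation, $\mu\in M$. Fix $0\le j\le m$ and an oriented cycle $\gamma_0$ of length $2m+j$. Delete $m$ of its edges so as to leave $m$ disjoint paths, of which $j$ have two edges and $m-j$ have one.

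Mark two points in the interiors of the edges of each path, with at least one on each edge. Number the marks along $\gamma_0$, so that path $i$ carries $2i-1$ and $2i$. Choose a map $K_n\to\mathbb R^3$ whose only singularities are $m$ transverse double points, identifying the marks according to $\mu$.

For an invariant $F$ of embeddings, let $\Delta_jF$ be its alternating sum over the $2^m$ resolutions. Signs are taken with respect to the orientation of $\gamma_0$. Clearly $\Delta_j1=0$.

A cycle that omits a marked edge contributes zero to $\Delta_jS_k$, since one of the resolutions does not affect its knot type. In particular, $\Delta_jS_k=0$ for $k<2m+j$.

Now take an oriented cycle containing all the marked edges. It traverses path $i$ in some direction $\eta_i=\pm1$. The sign convention at a double point between paths $i$ and $i'$ changes by $\eta_i\eta_{i'}$. The product of these changes is $\prod_i\eta_i^2=1$. So the cycle contributes a value of $w$, which is nonnegative. Since $\gamma_0$ contributes $w(\mu)$, we have $\Delta_jS_{2m+j}>0$.

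By triangularity, $1,S_{2m},\dots,S_{3m}$ are linearly independent. On the other hand, Theorem A(i) and interpolation express every value of $P$ as a fixed linear combination of $1,S_{2m+1},\dots,S_{3m-1},L$. The $m+2$ functions in Theorem B therefore span a space of dimension at least $m+2$, and form a basis of it. An identity $A_{2m}=P(2m)$ valid for all $f$ would contradict their independence.

Finally, take $j=m$. Inserting the unused vertices into an unmarked edge of $\gamma_0$ gives a Hamiltonian cycle contributing $w(\mu)$, so $\Delta_mS_n>0$. A subgraph with fewer than $3m$ vertices omits a marked edge, so $\Delta_m$ kills all its invariants. ∎

## 6. Proof of Theorem C

### Part (i)

We use the following case of a theorem of Meka, Nguyen and Vu [MNV, Theorem 1.6].

> Let $Q$ be a real multilinear polynomial of degree $4$ in independent uniform signs. Let $r\ge2$ be the largest number of degree-four monomials on pairwise disjoint sets of variables whose coefficients in $Q$ have absolute value at least $1$. Then $Q$ takes any given value with probability at most $r^{-1/2}\exp(C_0(\log\log r)^2)$, where $C_0$ is absolute.

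Write $[axy]$ for the oriented triangle $ax+xy+ya$. For an ordered quadruple of distinct vertices, put
$$g(a,x,y,b)=[axy]+[bxy].$$
As a 1-chain, this is the path $a\,x\,y\,b$ minus the path $a\,y\,x\,b$.

**Lemma 4.** *Any ten vertices contain two disjoint ordered quadruples whose 1-cycles $g,g'$ satisfy $\ell(g,g')\ne0$.*

*Proof.* By [CG], there are disjoint triangles $[axy]$ and $[a'x'y']$ with nonzero linking number. Call the other four vertices $b,c,b',c'$. We have
$$2[axy]=g(a,x,y,b)+g(a,x,y,c)-g(b,x,y,c),$$
and likewise with primes. By bilinearity, one of the nine pairings is nonzero. ∎

Take an ordering of all $n$ vertices, and divide its first $4N$ entries into consecutive quadruples, where $N=\lfloor n/4\rfloor$. Let $g_i$ be the 1-cycle of quadruple $i$. For $\xi\in\{0,1\}^N$, exchange the middle two vertices of quadruple $i$ whenever $\xi_i=1$. Let $F(\xi)$ be $a_2$ of the resulting Hamiltonian cycle.

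The three edges within quadruple $i$ depend only on $\xi_i$, and the edges outside the quadruples are fixed. Each term of (4) involves at most four edges. Hence $F$ is a multilinear polynomial of degree at most $4$.

For $h<i<j<k$, the coefficient of $\xi_h\xi_i\xi_j\xi_k$ is the corresponding fourth mixed difference of $F$. Only terms of (4) with one chord end in each of these four quadruples contribute. For such a term, Lemma 2 gives
$$\phi(e\,e'\,e''\,e''')=\ell(e,e'')\,\ell(e',e''').$$
Summing over the edges and taking the four differences shows that the coefficient is the integer
$$
\ell(g_h,g_j)\,\ell(g_i,g_k).\tag{9}
$$
This is a form of the identity of Taniyama and Yasuhara [TY] for a doubled 4-cycle.

Now choose the ordering uniformly at random. Group the quadruples into $\lfloor n/20\rfloor$ consecutive blocks of five, ignoring any remainder. Call a block *good* if (9) is nonzero for its first four quadruples.

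Every set of twenty vertices has a good ordering: apply Lemma 4 to each of two disjoint sets of ten, and interleave the two pairs of quadruples. Conditional on the vertex sets of the blocks, their orderings are independent and uniform. Each block is therefore good with probability at least $1/20!$, independently of the others. By Chebyshev's inequality, there are at least $cn$ good blocks with probability $1-O(1/n)$, for an absolute $c>0$.

Fix an ordering with this property, and choose $\xi$ uniformly. Substitute $\xi_i=(1+\eta_i)/2$. The polynomial $16F$ in the signs $\eta_i$ has the degree-four coefficients (9). The quoted theorem applies with $cn\le r\le n$, once $n$ is large.

For each fixed $\xi$, the switches permute the set of all orderings. The final Hamiltonian cycle is therefore uniform, and
$$
\Pr(a_2=t)\le O(1/n)+(cn)^{-1/2}\exp\big(C_0(\log\log n)^2\big).
$$
This proves (i), after enlarging $C$ to cover bounded $n$. ∎

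Conditioning on the set of vertices gives the same bound for a random polygon whose $n$ vertices are drawn independently from any density on $\mathbb R^3$. The factor $\exp(C(\log\log n)^2)$ comes only from [MNV]. See [G] for a recent sharpening of that inequality, which we do not use.

### Part (ii)

We may assume that $n$ is large. Let $\rho$ be the mean of $\operatorname{lk}^2$ over $\Gamma_{3,3}$. Each $K_6$ contains ten pairs of disjoint triangles, so $\rho\ge1/10$ by [CG].

Polygons with at most eleven edges have bounded crossing number, and hence finitely many knot types. Thus $A_5(a_2)$ and $A_k(a_2^2)$ for $k=9,10,11$ are bounded by absolute constants. For $(v,m)=(a_2,2)$ or $(a_2^2,4)$, write
$$P(x)=\lambda\, x\prod_{k=2m+1}^{3m-1}(x-k)+R(x),\qquad \deg R\le m-1.$$
The polynomial $R$ takes bounded values at the $m$ points $0,2m+1,\dots,3m-1$, so it has bounded coefficients.

For $a_2$, formula (8) gives $\lambda=\rho/72$. Straight triangles have $|\operatorname{lk}|\le1$, so $\rho\le1$ and
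$$A_n(a_2)=\frac{\rho n^2}{72}+O(n).$$

For $a_2^2$, the symbol counts ordered divisions of the four chords into two crossing pairs. Any four points on a circle carry exactly one crossing pair, so
$$\sum_{\mu\in M}w(\mu)=\binom84=70.$$

Each $\mu\in M$ defines a loopless 2-regular multigraph on the four triangles. This is a 4-cycle or two double edges, so it has a perfect matching $\{hi,jk\}$. The corresponding product in (8) has absolute value at most
$$\operatorname{lk}(T_h,T_i)^2\operatorname{lk}(T_j,T_k)^2.$$
The expectation of this expression is $\rho^2+O(1/n)$, because two independent random pairs of disjoint triangles share a vertex with probability $O(1/n)$. Therefore
$$A_n(a_2^2)\le\frac{70\,\rho^2n^4}{6^4\cdot4!}+O(n^3).$$

Since $A_n(a_2)>0$ and $\rho\ge1/10$, the Cauchy–Schwarz inequality gives
$$
\Pr(a_2>0)\ge\frac{A_n(a_2)^2}{A_n(a_2^2)}\ge\frac{6^4\cdot4!}{70\cdot72^2}-O(1/n)=\frac3{35}-O(1/n).\qquad∎
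$$
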